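\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sign}{sign}

\title[Interface motion with a saturating flux]{Interface motion for a bistable reaction-diffusion equation with a saturating flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With linear diffusion, the interfaces of a bistable equation move at constant speed or by mean curvature. When the flux saturates, as in Rosenau's model of phase transitions, transition layers may be discontinuous, and their law of motion in several dimensions was not known.

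We determine this law for every nondegenerate bistable reaction, in any dimension, for all continuous initial data with values between the two phases, and past the singularities of the interface. It depends on how the depth of the shallower well compares with a constant associated with the flux.

Below this constant the two classical laws persist. Above it interfaces of any shape are frozen for all time. At the threshold the velocity is homogeneous of degree $3/2$ in the mean curvature, with constants given by Airy functions. This law may act in one direction only, and a small perturbation of the reaction creates a range of curvatures at which nothing moves.

Other saturating fluxes produce the flow by any power of the mean curvature greater than one.
\end{abstract}

\maketitle

\section{Introduction}\label{I}

In 1979, Allen and Cahn \cite{AC} argued that the transition layers of
\begin{equation}\label{ac}
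u_t=\e^2\Delta u+u-u^3
\end{equation}
move, for small $\e$, with a velocity proportional to their mean curvature. For smooth interfaces a proof can be found in \cite{Ch}. Evans, Soner and Souganidis \cite{ESS} proved it for all times, in the level set sense. When the two wells have different depths, the interface moves instead at the speed of the planar wave, see \cite{FM,BSS}.

The energy behind \eqref{ac} is quadratic in the gradient. In order to account for steep layers, Rosenau \cite{R} proposed an energy with linear growth, which leads to
\begin{equation}\label{rd}
u_t=\e\dv\fa(\e\nabla u)+f(u)+\e g(u),\qquad \fa(y)=a(|y|)\frac{y}{|y|},
\end{equation}
with the mean curvature flux
\begin{equation}\label{ros}
a(s)=\frac{s}{\sqrt{1+s^2}}.
\end{equation}
Our purpose is to find the law of motion of the interfaces of \eqref{rd} as $\e\to0$. We work on a flat torus $\TT$, $N\ge2$. When $g=0$, the parameter $\e$ is just a change of the unit of length.

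We allow any flux that verifies\footnote{A dot stands for the derivative with respect to $u$. The letters $C$ and $\kappa$ denote positive constants, independent of $\e$, that may change from line to line.}
\begin{itemize}
\item[$(H_a)$] $a\in C^1(\RR)$ is odd, $a'$ is positive and bounded, and
$$P_\infty:=\int_0^\infty s\,a'(s)\,ds<\infty.$$
\end{itemize}
The last condition is the strong saturation of Bertsch and Dal Passo \cite{BD}. It implies $a_\infty:=a(+\infty)<\infty$. The reaction is bistable:
\begin{itemize}
\item[$(H_f)$] $f\in C^1[-1,1]$ has exactly three zeros, $-1<\theta<1$, with $\dot f(\pm1)<0$ and $k:=\dot f(\theta)>0$. Moreover, $g\in C^1[-1,1]$ and $g(\pm1)=0$.
\end{itemize}
We write $f_\e=f+\e g$, extended by zero outside $[-1,1]$, and
$$F(u)=\int_\theta^u f\ \ge0,\qquad D_\pm=F(\pm1),\qquad D_*=\min\{D_-,D_+\}.$$
Thus $D_\pm$ are the depths of the two wells. In the threshold case $D_*=P_\infty$, and only there, we will also need
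\begin{itemize}
\item[$(H_\mu)$] $s^\mu a'(s)\to\beta$ as $s\to+\infty$, for some $\beta>0$ and $2<\mu<4$.
\end{itemize}
The flux \eqref{ros} has $P_\infty=1$, $\beta=1$ and $\mu=3$.

\

Kurganov and Rosenau \cite{KR} discovered that the one-dimensional equilibria become discontinuous when the potential is large, and observed numerically that they attract smooth data. Stationary solutions on an interval were studied in \cite{BG}, planar waves in \cite{KR,GS,Ga}, and the slow motion of smooth layers on an interval in \cite{FPS}. For a monostable flux-saturated equation on the line, the speed of invasion has recently been identified in \cite{CCO}. In several dimensions, sharp interface limits with nonlinear diffusion are proven in \cite{EK,FP}, but for nondegenerate fluxes that are linear in the gradient. As far as we know, the limit of \eqref{rd} had not been determined in any regime.

\

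We will see in Section \ref{L} that there are four regimes, see Theorems \ref{main} and \ref{frozen}. Let $V$ be the outward normal velocity of the region where $u\approx1$, and let $H$ be the sum of the principal curvatures of its boundary, positive for a ball. For the flux \eqref{ros}, $f(u)=\lambda(u-u^3)$ and $g=0$, the result is
$$
\begin{array}{lll}
0<\lambda<4: & V=-C_\lambda H, & \mbox{at times of order }\e^{-2},\\[1mm]
\lambda=4: & V=-C_*|H|^{1/2}H, & \mbox{at times of order }\e^{-5/2},\\[1mm]
\lambda>4: & V=0, & \mbox{for all times},
\end{array}
$$
with explicit positive constants.

In Section \ref{P} we describe a layer by means of a first order differential inequality in which $u$ is the independent variable. For planar waves with the flux \eqref{ros} this reduction appears in \cite{GS,Ga}. From Arias and Campos \cite{ArC} we take the continuous extension of the first order equation beyond its natural domain, and the shooting from $u=1$ based on uniqueness to the left. Here the curvature is kept as a parameter of the first order problem. We never expand around the planar standing wave, whose slope is infinite when $D_*\ge P_\infty$.

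In Section \ref{B} the solutions of that inequality are turned into Lipschitz barriers for solutions of bounded variation. The use of perturbed waves as barriers goes back to \cite{FM,Ch,BSS}. Section \ref{C} passes to the limit, following the geometric approach of Barles and Souganidis \cite{BS}, and Section \ref{E} contains examples.

Appendix \ref{A} analyzes the first order equation near the saturation level, which is where the exponent $3/2$ comes from. The same exponent, together with a zero of the Airy function, was found by Anderson, Faye, Scheel and Stauffer \cite{AFSS} in the unpinning of one-dimensional fronts of nonlocal equations. Powers of the mean curvature were derived formally from a time-fractional Allen--Cahn equation in \cite{DNV}.

\

\noindent{\bf Some remarks on the threshold.} The following heuristic, which is not used in the proofs, explains the exponent. For the flux \eqref{ros} and two wells of depth $1-\delta$, the coefficient of $H$ in the law of motion is of order $\sqrt\delta$. Bending the layer changes the depths that it feels by an amount of order $\e|H|$. At $\delta=0$ this amount takes the place of $\delta$, and the speed is of order $\sqrt{\e|H|}\cdot\e|H|$.

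For \eqref{ros} our classification covers every reaction verifying $(H_f)$. For fluxes that verify $(H_a)$ but not $(H_\mu)$, we do not treat the case $D_*=P_\infty$.

\section{The four laws of motion}\label{L}

Set $P(s)=\int_0^s r\,a'(r)\,dr$ for $s\ge0$, and define
$$S(p)=P^{-1}(p),\qquad A(p)=a(S(p)),\qquad 0\le p<P_\infty .$$
We extend both functions by $0$ to $p<0$, and $A$ by $a_\infty$ to $p\ge P_\infty$. Then $A$ is bounded and uniformly continuous, $S(p)\to+\infty$ as $p\to P_\infty$, and
\begin{equation}\label{SA}
S(p)\ge\kappa\sqrt p,\qquad A'(p)=1/S(p),\qquad 0<p<P_\infty .
\end{equation}
With $I_-=[-1,\theta]$ and $I_+=[\theta,1]$, we put
$$\sigma_\pm=\int_{I_\pm}A(D_\pm-F(u))\,du>0,\qquad g_\pm=\int_{I_\pm}g(u)\,du .$$

The threshold case requires more notation. Under $(H_\mu)$, let
$$q=\frac1{\mu-2}>\frac12,\qquad \alpha=q+\frac12,\qquad K=\sqrt{k/2}\,(\beta q)^{-q}.$$
Given $c>0$ and $z\in\RR$, let $T_c(z)=E(-\infty)$, where $E$ is the solution of
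\begin{equation}\label{inner}
E'(y)=-\frac{c}{(y^2+E)^q},\qquad y^2+E>0,
\end{equation}
with $E(+\infty)=z$. By Lemma \ref{T}, $T_c$ is well defined and nondecreasing, it extends continuously to $z=-\infty$, and $c\mapsto T_c(z)$ is an increasing bijection from $(0,\infty)$ onto $(\max\{z,0\},\infty)$.

Now we define $\Gamma:[-\infty,\infty)^2\to\RR$. If $z_->\max\{z_+,0\}$, then $\Gamma(z_-,z_+)$ is the only $c>0$ with $T_c(z_+)=z_-$. If $z_+>\max\{z_-,0\}$, then $\Gamma(z_-,z_+)=-\Gamma(z_+,z_-)$. In the remaining cases $\Gamma=0$. Hence $\Gamma$ is antisymmetric and
\begin{equation}\label{sign}
\sign\big(\Gamma(z_-,z_+)-c\big)=\sign\big(z_--T_c(z_+)\big),\qquad c>0 .
\end{equation}
It follows that $\Gamma$ is continuous, nondecreasing in $z_-$ and nonincreasing in $z_+$. By \eqref{scal} below, it is positively homogeneous of degree $\alpha$. Finally, we set
$$
z_-(H)=\begin{cases}g_--\sigma_-H,& D_-=P_\infty,\\ -\infty,& D_->P_\infty,\end{cases}\qquad
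z_+(H)=\begin{cases}\sigma_+H-g_+,& D_+=P_\infty,\\ -\infty,& D_+>P_\infty.\end{cases}
$$

Each regime has a scale of speeds, $\gamma=\gamma(\e)$, and a law, $V=G(H)$.
\begin{itemize}
\item[(I)] If $D_*<P_\infty$ and $D_-\ne D_+$, then $\gamma=1$ and $G(H)=c_0$, the speed of the planar wave of Lemma \ref{wave}.
\item[(II)] If $D_-=D_+<P_\infty$, then $\gamma=\e$ and
$$G(H)=\frac{g_-+g_+-(\sigma_-+\sigma_+)H}{m},\qquad m=\int_{-1}^1S(D_*-F(u))\,du .$$
\item[(III)] If $D_*=P_\infty$, then $\gamma=\e^\alpha$ and $G(H)=K\,\Gamma(z_-(H),z_+(H))$.
\item[(IV)] If $D_*>P_\infty$, then $\gamma\in(0,\e]$ is arbitrary and $G=0$.
\end{itemize}
In all cases $G$ is continuous and nonincreasing. After a change of the unit of time, \eqref{rd} becomes
\begin{equation}\label{slow}
\e\gamma\,u_t=\e\dv\fa(\e\nabla u)+f_\e(u),
\end{equation}
and the level set form of $V=G(H)$ is
\begin{equation}\label{ls}
\phi_t=|\nabla\phi|\;G\Big(-\dv\frac{\nabla\phi}{|\nabla\phi|}\Big).
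\end{equation}
The notions of solution are recalled in Sections \ref{B} and \ref{C}. From now on we fix a continuous initial datum $u_0:\TT\to[-1,1]$. Inequalities involving solutions of \eqref{rd} or \eqref{slow} are meant for every $t$ and almost every $x$.

\begin{theorem}\label{main}
Assume $(H_a)$, $(H_f)$ and, in case {\rm(III)}, also $(H_\mu)$. Let $u^\e$ solve \eqref{slow} with datum $u_0$, and let $\phi$ solve \eqref{ls} with datum $u_0-\theta$. If $\K\subset\TT\times(0,\infty)$ is a compact set on which $\phi\neq0$, then
$$|u^\e-\sign\phi|\le\e\quad\mbox{on }\K$$
for every small $\e$.
\end{theorem}

If the set $\{\phi=0\}$ develops an interior, nothing is claimed there, just as in \cite{ESS}. For deep wells we obtain a result that is uniform in time.

\begin{theorem}\label{frozen}
Assume $(H_a)$, $(H_f)$ and $D_+>P_\infty$, and let $\K\subset\{u_0>\theta\}$ be compact. For every small $\e$, the solution of \eqref{rd} with datum $u_0$ verifies
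$$u\ge1-\e\quad\mbox{on }\K\times[2\e^{-1/2},\infty).$$
The symmetric statement holds for the phase $-1$ when $D_->P_\infty$.
\end{theorem}

\begin{remark}\label{mirror}
The change $u\to-u$ replaces $f(u)$ and $g(u)$ by $-f(-u)$ and $-g(-u)$. It turns $D_\pm$, $\sigma_\pm$, $g_\pm$, $z_\pm(H)$ into $D_\mp$, $\sigma_\mp$, $-g_\mp$, $z_\mp(-H)$, the law $G(H)$ into $-G(-H)$, and $\phi$ into $-\phi$. Therefore we only have to prove lower bounds for $u^\e$.
\end{remark}

\section{The first order problem}\label{P}

Let $d$ be the signed distance to a hypersurface that moves with velocity $c$ and has curvature $H$, positive inside. If we insert an increasing function $U(d/\e)$ in \eqref{slow}, replace $d_t$ and $\Delta d$ by $c$ and $-H$, and regard $p=P(U')$ as a function of $u=U$, we arrive at
\begin{equation}\label{ode}
\dot p=\gamma c\,S(p)+\e H A(p)-f_\e(u),\qquad p<P_\infty .
\end{equation}
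If $c>0$, the right hand side is positive near $p=P_\infty$ and bounded away from that level. So every solution can be continued to the left up to $u=-1$. If $c<0$, every solution can be continued to the right up to $u=1$. The symmetry of Remark \ref{mirror} acts on \eqref{ode} by $(p(u),c,H)\to(p(-u),-c,-H)$.

We will say that a pair $(c,H)$ is {\bf feasible} if there exists $b_0\in(\theta,1)$ with the following property. For every small $\e$ there are $b\in[b_0,1-\e]$ and $p\in C^1[-1,b]$ such that $p(b)=0$ and, on $[-1,b]$,
\begin{gather}
\dot p\ge\gamma c\,S(p)+\e HA(p)-f_\e(u),\label{sub}\\
\e^{3/2}(b-u)\le p(u)<P_\infty.\label{low}
\end{gather}
A feasible pair remains feasible if $c$ is decreased. This section is devoted to the next result.

\begin{proposition}\label{feas}
Under the hypotheses of Theorem \ref{main}, every pair with $c<G(H)$ is feasible.
\end{proposition}

We begin with the planar wave. For the flux \eqref{ros} its existence is known \cite{KR,GS}. We include a proof for the general case.

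\begin{lemma}\label{wave}
In case {\rm(I)} there exist $c_0$, with the sign of $D_+-D_-$, and $p_0\in C^1[-1,1]$ such that
$$\dot p_0=c_0S(p_0)-f(u),\qquad p_0(\pm1)=0,\qquad 0<p_0<P_\infty\ \mbox{ in }(-1,1).$$
\end{lemma}

\begin{proof}
By symmetry we can suppose $D_-<D_+$. For $c>0$, let $p_c$ solve $\dot p=cS(p)-f$, $p(1)=0$. As $S$ is nondecreasing, the square of the difference of two solutions is nondecreasing in $u$, compare \cite[Section 2]{ArC}. Hence $p_c$ is unique and depends continuously on $c$. Moreover $cS(p_c)\le\max f$, since otherwise $p_c$ would be positive and increasing up to $u=1$. So, for large $c$,
$$p_c(-1)\le p_c(\theta)-D_-<0 .$$

Now fix $\bar p$ with $D_-<\bar p<\min\{D_+,P_\infty\}$, and let $c$ be small. If $p_c<\bar p$ everywhere, then $p_c(\theta)\ge D_+-2cS(\bar p)>\bar p$, which is absurd. So there is a least $v\in[-1,1]$ with $p_c(v)\ge\bar p$, and
$$p_c(-1)\ge\bar p-2cS(\bar p)+F(v)-D_->0 .$$
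Thus $p_{c_0}(-1)=0$ for some $c_0>0$, and we take $p_0=p_{c_0}$. It is positive in $(-1,\theta]$ because $\dot p_0\ge-f$. If $p_0\le0$ at a point of $(\theta,1)$, it would decrease strictly from there on, against $p_0(1)=0$.
\end{proof}

We do not need the uniqueness of $c_0$, which in any case follows from Theorem \ref{main}. In the other three regimes we use the following criterion.

\begin{lemma}\label{cut}
Suppose that there is $\eta>0$ such that, for every small $\e$, some $p\in C^1[-1,1]$ with $p<P_\infty$ verifies \eqref{sub},
$$p(-1)\ge\eta\e,\qquad p(1)\le-\eta\e,$$
and
\begin{equation}\label{near}
|\dot p+f|\le C\e\quad\mbox{wherever }p\le\bar p:=P_\infty/2 .
\end{equation}
Then $(c,H)$ is feasible.
\end{lemma}

Note that every solution of \eqref{ode} verifies \eqref{near} when $\gamma\le\e$.

\begin{proof}
Fix $b_0\in(\theta,1)$ with $2F(b_0)<\min\{D_-,\bar p\}$, and take $u\in[-1,b_0]$ with $p(u)<\bar p$. If there is a last $v<u$ with $p(v)=\bar p$, then
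$$p(u)\ge\bar p+F(v)-F(u)-2C\e\ge\bar p-F(b_0)-2C\e .$$
If there is none, since $D_--F(u)\ge\kappa(u+1)^2$ on $[-1,b_0]$,
$$p(u)\ge\eta\e+\kappa(u+1)^2-C\e(u+1).$$
Therefore $p\ge\eta\e/2\ge2\e^{3/2}$ on $[-1,b_0]$ for small $\e$.

Let $b$ and $b'$ be the first and the last zero of $p$, so that $b_0<b\le b'<1$. Integrating \eqref{near} on $[b',1]$,
$$\eta\e\le-p(1)\le C(1-b')^2+C\e(1-b').$$
Hence $1-b\ge1-b'\ge\kappa\sqrt\e\ge\e$, and $f\ge\kappa\sqrt\e$ on $[b_0,b]$. By \eqref{near}, $\dot p\le-\e^{3/2}$ at the points of $[b_0,b]$ where $p\le\bar p$. This gives \eqref{low} on $[b_0,b]$ as well.
\end{proof}

\begin{lemma}\label{deep}
If $D_+>P_\infty$ and $0<\gamma\le\e$, every pair with $c<0$ is feasible.
\end{lemma}

\begin{proof}
Take a solution of \eqref{ode} with $p(-1)=\e$. It is defined on $[-1,1]$ and $\dot p\le-f+C\e$. So $p(1)\le P_\infty-D_++2C\e\le-\e$ for small $\e$, and Lemma \ref{cut} applies.
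\end{proof}

\begin{proof}[Proof of Proposition \ref{feas}]
{\it Case} (I). Let $p_1(u)=p_0(u+\delta)$. If $\delta>0$ is small, then
$$\dot p_1-cS(p_1)+f(u)=(c_0-c)S(p_1)+f(u)-f(u+\delta)>0,\qquad u\in[-1,1-\delta].$$
Indeed, $f$ is strictly decreasing near $\pm1$, and elsewhere $S(p_1)$ has a positive lower bound independent of $\delta$. The strict inequality persists for $p=p_1-\eta$ with $\eta>0$ small. By Sard's lemma we can take as $\eta$ a regular value of $p_1$. The first zero $b$ of $p$ then lies in $(\theta,1-\delta)$ and $\dot p(b)<0$. As $p$ does not depend on $\e$, both \eqref{sub} and \eqref{low} hold for small $\e$.

{\it Case} (II). Let $W=D_*-F$ and $p=W+\e r$, where
$$r(u)=\eta+\int_{-1}^u\big(cS(W)+HA(W)-g+\eta\big),\qquad \eta=\frac m4\,(G(H)-c).$$
Then $r(-1)=\eta$ and $r(1)=-\eta$. Since $S(p)\to S(W)$ and $A(p)\to A(W)$ uniformly, \eqref{sub} holds for small $\e$, and we can use Lemma \ref{cut}.

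{\it Case} (III). Suppose first $0<c<G(H)$. By \eqref{sign} and the continuity of $T_{c/K}$, there is $\zeta<0$ with $z_-(H)>T_{c/K}(z_+(H)-\zeta)$. Take a solution of \eqref{ode} with $p(1)=\e\zeta$. By Proposition \ref{asym}, $p(-1)/\e$ has a positive limit, and Lemma \ref{cut} applies. This settles the case $G(H)>0$.

Suppose now $c<G(H)\le0$. Then $\Gamma(z_+(H),z_-(H))<|c|/K$, so there is $\zeta>0$ with $z_+(H)<T_{|c|/K}(z_-(H)-\zeta)$. Take a solution of \eqref{ode} with $p(-1)=\e\zeta$. Proposition \ref{asym}, applied to the reflected problem, gives
$$p(1)/\e\to z_+(H)-T_{|c|/K}(z_-(H)-\zeta)\in[-\infty,0),$$
and Lemma \ref{cut} applies again.

{\it Case} (IV) is contained in Lemma \ref{deep}.
\end{proof}

\section{Barriers in the $BV$ framework}\label{B}

Since solutions may become discontinuous, we understand \eqref{slow} as a gradient flow in $L^2(\TT)$. Let $\Phi(s)=\int_0^sa$ and
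$$J(v)=\int_{\TT}\Phi(\e|\nabla v|)\,dx+\e a_\infty|D^sv|(\TT)$$
for $v\in BV\cap L^2$, where $D^sv$ is the singular part of the derivative. We put $J=+\infty$ on the rest of $L^2$. This functional is convex and lower semicontinuous, see \cite{GoS}.

A {\bf solution} of \eqref{slow} is a function $u\in C([0,\infty);L^2)\cap H^1_{loc}((0,\infty);L^2)$ such that, for almost every $t$,
\begin{equation}\label{var}
J(u+h)-J(u)\ge\int_{\TT}\big(f_\e(u)-\e\gamma u_t\big)h\,dx,\qquad h\in L^2 .
\end{equation}
For \eqref{rd} one puts $1$ in the place of $\e\gamma$. As $f_\e$ is Lipschitz, there is exactly one solution for each initial datum in $L^2$, see \cite[Chapter III]{Br}. Truncation does not increase $J$, so the choices $h=-(u-1)_+$ and $h=(-1-u)_+$ show that $|u^\e|\le1$.

In this section $B'\Subset B$ are small concentric balls, $0\le t_1<t_2$, and
$$Q=\bar B\times[t_1,t_2],\qquad \Sigma=(\bar B\times\{t_1\})\cup\big((\bar B\setminus B')\times[t_1,t_2]\big).$$

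\begin{lemma}\label{comp}
Let $w$ be Lipschitz on $Q$, with $\fa(\e\nabla w)$ Lipschitz in $x$, and suppose
\begin{equation}\label{subsol}
\e\gamma w_t\le\e\dv\fa(\e\nabla w)+f_\e(w)\quad\mbox{a.e. on }\{w>-1\}.
\end{equation}
If $w\le u^\e$ on $\Sigma$, then $w\le u^\e$ on $Q$.
\end{lemma}

\begin{proof}
Write $u=u^\e$, and let $h=(w-u)_+$ in $B$ and $h=0$ outside. Fix a time at which \eqref{var} holds and let $u_n$ be mollifications of $u$ in $x$. By Jensen's inequality, $J(u_n)\le J(u)$.

Take a ball $B'\Subset B''\Subset B$. Near $\partial B''$ we have $u_n\ge w-\delta_n$, with $\delta_n\to0$. So the functions $h_n=(w-\delta_n-u_n)_+$ in $B''$, extended by zero, are Lipschitz, and $h_n\to h$ in $L^2$. Now $\nabla(u_n+h_n)=\nabla w$ a.e. on $\{h_n>0\}$, and $\nabla h_n=0$ a.e. elsewhere. By convexity,
$$J(u_n+h_n)-J(u_n)\le\e\int\fa(\e\nabla w)\cdot\nabla h_n=-\e\int h_n\dv\fa(\e\nabla w).$$
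We let $n\to\infty$ and use \eqref{subsol}, noting that $w>-1$ where $h>0$. This gives, for almost every time,
$$J(u+h)-J(u)\le\int\big(f_\e(w)-\e\gamma w_t\big)h .$$
Together with \eqref{var},
$$\frac{\e\gamma}2\frac d{dt}\int h^2\le\int\big(f_\e(w)-f_\e(u)\big)h\le C\int h^2,$$
and $h=0$ by Gronwall's lemma.
\end{proof}

The first barrier describes the formation of the phases. Set $\tau_\e=\gamma\sqrt\e$, which tends to $0$ in all regimes.

\begin{lemma}\label{gen}
Fix $b_0\in(\theta,1)$ and a small $R>0$. If $\e$ is small, depending only on $b_0$ and $R$, and $u^\e(\cdot,t_1)\ge b_0$ in $B(x_0,2R)$, then $u^\e(\cdot,t_1+\tau_\e)\ge1-\e$ in $B(x_0,R)$.
\end{lemma}

\begin{proof}
Put $s=(t-t_1)/(\e\gamma)$ and let $Y'=f_\e(Y)$, $Y(0)=b_0$. Since $f_\e(u)\ge\kappa(1-u)$ on $[b_0,1]$, we have $0\le1-Y(s)\le2e^{-\kappa s}$. Take $w=Y(s)-\psi$, with
$$\psi=2\exp\Big(\Lambda s+\sqrt{1+|x-x_0|^2/\e^2}-\frac{3R}{2\e}\Big).$$
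The derivative of $\fa$ is bounded and $\e^2|\nabla^2\psi|\le C\psi$, so $|\e\dv\fa(\e\nabla w)|\le C\psi$. Also $|f_\e(w)-f_\e(Y)|\le C\psi$. Thus \eqref{subsol} holds for a large $\Lambda$ independent of $\e$. Moreover $w\le b_0$ at $t=t_1$, and $w\le-1$ for $|x-x_0|\ge3R/2$. By Lemma \ref{comp}, at $s=\e^{-1/2}$ and in $B(x_0,R)$,
$$1-u^\e\le2e^{-\kappa/\sqrt\e}+2\exp\Big(\frac\Lambda{\sqrt\e}+1-\frac R{2\e}\Big)\le\e .\qedhere$$
\end{proof}

The second one describes their motion.

\begin{lemma}\label{bar}
Let $(c,H)$ be feasible, with constant $b_0$, and let $\rho>0$. Let $d\in C(Q)$ be smooth near $\{|d|\le\rho\}$, and suppose that on this set
$$|\nabla d|=1,\qquad d_t\le c,\qquad \Delta d\ge-H .$$
If $\e$ is small, depending only on $c$, $H$ and $\rho$, and $u^\e\ge1-\e$ on $\Sigma\cap\{d\ge0\}$, then $u^\e\ge b_0$ on $Q\cap\{d\ge\rho/2\}$.
\end{lemma}

\begin{proof}
Let $p$ and $b$ be as in the definition of a feasible pair. By \eqref{SA} and \eqref{low},
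$$L:=\int_{-1}^b\frac{du}{S(p(u))}\le C\e^{-3/4},$$
so we can suppose $\e(L+1)<\rho/2$. Define $U$ on $[0,L]$ by $\xi=\int_{-1}^{U(\xi)}du/S(p(u))$. Extend it by $U=b$ for $\xi\ge L$, and by $U'=S(p(-1))(1+\xi)_+$ for $\xi\le0$. Then $U\in C^1(\RR)$ and, by \eqref{SA},
$$U'=S(p(U)),\qquad a(U')=A(p(U)),\qquad (a(U'))'=\dot p(U)\qquad\mbox{in }(0,L).$$
In particular $a(U')$ is Lipschitz on $\RR$. The function $w=U(d/\e)$ has the regularity required in Lemma \ref{comp}, since $\fa(\e\nabla w)=a(U')\nabla d$ and $w$ is locally constant where $|d|\ge\rho/2$.

Where $0<d<\e L$, \eqref{sub} gives
$$\e\dv\fa(\e\nabla w)+f_\e(w)-\e\gamma w_t\ge\dot p-\e HA(p)+f_\e(U)-\gamma cS(p)\ge0 .$$
Where $d>\e L$ we have $w=b$, and $f_\e(b)\ge-\dot p(b)\ge0$. Where $d\le0$ we have $w\le-1$. Hence \eqref{subsol} holds. Since $w\le b\le1-\e$, we also have $w\le u^\e$ on $\Sigma$, and Lemma \ref{comp} ends the proof.
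\end{proof}

\begin{corollary}\label{ball}
Let $R>0$ be small and let $(c,4(N-1)/R)$ be feasible, with $c<0$. If $\e$ is small, depending only on $c$ and $R$, and $u^\e(\cdot,t_1)\ge1-\e$ in $B(x_0,R)$, then
$$u^\e\ge b_0\quad\mbox{in }B(x_0,R/4)\times\Big[t_1,\,t_1+\frac R{2|c|}\Big].$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{bar} with $d=R+c(t-t_1)-|x-x_0|$, $\rho=R/4$, $B=B(x_0,2R)$ and $B'=B(x_0,3R/2)$.
\end{proof}

\section{Convergence to the level set flow}\label{C}

As $G$ may grow faster than linearly, we use the viscosity solutions of Ishii and Souganidis \cite[Section 1]{IS}, see also \cite{Gi}. Let $\mathcal F$ be the set of $\Psi\in C^2[0,\infty)$ with $\Psi(0)=\Psi'(0)=\Psi''(0)=0$, $\Psi''>0$ in $(0,\infty)$, and
$$\Psi'(r)\,G(\pm(N-1)/r)\to0\quad\mbox{as }r\to0^+ .$$
A $C^2$ function $\varphi$ is admissible if, near each point $(x_0,t_0)$ where $\nabla\varphi=0$,
\begin{equation}\label{adm}
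|\varphi(x,t)-\varphi(x_0,t_0)-\varphi_t(x_0,t_0)(t-t_0)|\le\Psi(|x-x_0|)+o(|t-t_0|)
\end{equation}
for some $\Psi\in\mathcal F$. A lower semicontinuous function $\chi$ is a supersolution of \eqref{ls} if the following holds at each local minimum of $\chi-\varphi$, with $\varphi$ admissible and $t>0$: $\varphi$ verifies \eqref{ls} with $\ge$ if $\nabla\varphi\neq0$, and $\varphi_t\ge0$ if $\nabla\varphi=0$. Subsolutions are defined symmetrically.

We need the existence and comparison theorems of \cite{IS}, in their periodic form. {\it If $G$ is continuous and nonincreasing, then \eqref{ls} has a unique continuous solution $\phi$ on $\TT\times[0,\infty)$ for each continuous initial datum. If $\chi$ is a bounded lower semicontinuous function on $\TT\times[0,\infty)$ that is a supersolution, and $\phi\le\chi$ at $t=0$, then $\phi\le\chi$ everywhere.}

\

Let $\Omega$ be the set of points of $\TT\times[0,\infty)$ for which there exist a relative neighborhood $\mathcal N$ and a constant $b_0>\theta$ such that $u^\e\ge b_0$ on $\mathcal N\cap\{t\ge\tau_\e\}$ for every small $\e$. It is relatively open. By Lemma \ref{gen} and a finite covering, if $\K\subset\Omega$ is compact, then
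\begin{equation}\label{up}
u^\e\ge1-\e\quad\mbox{on }\K\cap\{t\ge2\tau_\e\},\mbox{ for every small }\e .
\end{equation}

\begin{lemma}\label{init}
Suppose that for each $H$ there is a feasible pair $(c,H)$. If $u_0(x_0)>\theta$, then $(x_0,0)\in\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{gen}, $u^\e(\cdot,\tau_\e)\ge1-\e$ in a fixed ball $B(x_0,R)$ for small $\e$. It suffices to use Corollary \ref{ball} with $t_1=\tau_\e$.
\end{proof}

\begin{proposition}\label{super}
Under the hypotheses of Theorem \ref{main}, the function $\chi$ equal to $2$ in $\Omega$ and to $0$ elsewhere is a supersolution of \eqref{ls}.
\end{proposition}

\begin{proof}
Let $\chi-\varphi$ have a local minimum at $X_0=(x_0,t_0)$, with $t_0>0$ and $\varphi(X_0)=0$. If $X_0\in\Omega$, then $\chi$ is constant nearby, so $\nabla\varphi=0$ and $\varphi_t=0$ at $X_0$. Suppose then $X_0\notin\Omega$. In a neighborhood of $X_0$ we have
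\begin{equation}\label{inc}
\{\varphi>0\}\subset\Omega .
\end{equation}
We are going to see that, if the required inequality fails, then $X_0\in\Omega$.

Assume first $\nabla\varphi(X_0)\ne0$. Replace $\varphi$ by its second order Taylor polynomial minus $\eta|(x,t)-X_0|^2$. For small $\eta>0$ the inequality still fails, and now $\{\varphi\ge0\}\setminus\{X_0\}\subset\Omega$ near $X_0$. Let $d_0(\cdot,t)$ be the signed distance to $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. It is smooth near $X_0$, and the failure of the inequality means $\partial_td_0<G(-\Delta d_0)$ at $X_0$. By continuity, there are a pair with $c<G(H)$ and a small cylinder $Q$ centered at $X_0$ such that
$$\partial_td_0\le c,\qquad\Delta d_0\ge-H\qquad\mbox{on }Q .$$
This pair is feasible by Proposition \ref{feas}. The set $\Sigma$ is compact and $X_0\notin\Sigma$. So $\Sigma\cap\{d_0\ge0\}\subset\Omega$, and therefore $\Sigma\cap\{d_0\ge-\rho\}\subset\Omega$ for some $\rho>0$. By \eqref{up} we can apply Lemma \ref{bar} to $d=d_0+\rho$. It gives $u^\e\ge b_0$ on $Q\cap\{d_0\ge-\rho/2\}$, so $X_0\in\Omega$.

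Assume now $\nabla\varphi(X_0)=0$ and $\varphi_t(X_0)=-\eta<0$. Put
$$v(R)=1+\max\{0,-G((N-1)/R)\}.$$
We claim that $v(R/4)\le Cv(R)$ for small $R$. This is clear except in case (III). In that case $G\ge0$ if $D_+>P_\infty$, while $H^{-\alpha}G(H)$ has a finite negative limit as $H\to+\infty$ if $D_+=P_\infty$, because $\Gamma$ is continuous and homogeneous. The claim follows.

Let $h=R/(4v(R/4))$. The function $\Psi$ in \eqref{adm} verifies
$$\Psi(R)\le R\Psi'(R)=o(R/v(R))=o(h),\qquad R\to0 .$$
Hence $\varphi(x,t_0-h)\ge\eta h-o(h)>0$ for $|x-x_0|\le R$, if $R$ is small. Fix such an $R$. By \eqref{inc} and \eqref{up}, $u^\e(\cdot,t_0-h)\ge1-\e$ in $B(x_0,R)$. As $c=-v(R/4)<G(4(N-1)/R)$, Corollary \ref{ball} gives $u^\e\ge b_0$ in $B(x_0,R/4)\times[t_0-h,t_0+h]$. Again $X_0\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{feas} and Lemma \ref{init}, $u_0-\theta\le\chi(\cdot,0)$. By Proposition \ref{super} and comparison, $\phi\le\chi$, so that $\{\phi>0\}\subset\Omega$. The conclusion on this set is \eqref{up}. On $\{\phi<0\}$ it follows from Remark \ref{mirror}.
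\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}]
Suppose that the bound fails for a sequence $\e_n\downarrow0$ at times $s_n\ge2\e_n^{-1/2}$. Choose $\gamma(\e_n)=\e_n/s_n$, and $\gamma(\e)=\e$ for the other values of $\e$. In \eqref{slow} the time $s_n$ becomes $t_n=\e_n^2\ge2\tau_{\e_n}$. By Lemmas \ref{deep} and \ref{init}, $\K\times\{0\}\subset\Omega$, and then $\K\times[0,\delta]\subset\Omega$ for some $\delta>0$. This contradicts \eqref{up}.
\end{proof}

As a consequence, when both wells are deep the interface of an equilibrium can have any shape.

\begin{corollary}
Assume $(H_a)$, $(H_f)$ and $D_*>P_\infty$, and let $\K_-,\K_+\subset\TT$ be disjoint compact sets. For every small $\e$, \eqref{rd} has a stationary solution $v$ with $\pm v\ge1-\e$ on $\K_\pm$.
\end{corollary}

\begin{proof}
Take $u_0=\pm1$ on $\K_\pm$. The energy $J(u)-\int_{\TT}\int_0^uf_\e$ is bounded below, and its derivative along \eqref{rd} is $-\|u_t\|_{L^2}^2$, see \cite[Chapter III]{Br}. So there are times $t_n\to\infty$ at which \eqref{var} holds, with $u_t(t_n)\to0$ in $L^2$ and $u(t_n)$ bounded in $BV\cap L^\infty$. A subsequence converges in $L^2$ to some $v$. Passing to the limit in the inequality $J(w)-J(u)\ge\int(f_\e(u)-u_t)(w-u)$, with $w$ fixed, we see that $v$ is stationary. The bounds come from Theorem \ref{frozen}.
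\end{proof}

\section{Some examples}\label{E}

For the flux \eqref{ros},
$$A(p)=\sqrt{p(2-p)},\qquad S(p)=\frac{A(p)}{1-p},\qquad q=1,\qquad\alpha=\frac32,\qquad K=\sqrt{k/2},$$
and $\Gamma$ can be computed. Let $-\omega$ be the largest zero of the Airy function $\Ai$.

\begin{proposition}\label{airy}
If $q=1$ and $z\in\RR$, then $z$ and $T_c(z)$ are consecutive zeros of a nontrivial solution of $c^2\psi''(E)+E\psi(E)=0$. Moreover, $T_c(-\infty)=\omega c^{2/3}$.
\end{proposition}

\begin{proof}
The solution of \eqref{inner} is a decreasing bijection from $\RR$ onto $(z,T_c(z))$. Its inverse verifies the Riccati equation $c\,dy/dE=-y^2-E$. Writing $y=c\psi'/\psi$, we obtain a positive solution of $c^2\psi''+E\psi=0$ on that interval. It vanishes at both ends, since $y$ is unbounded there.

For $c=1$ and $z<0$, $\psi$ is a multiple of $\Ai(-E)-\Bi(-E)\Ai(-z)/\Bi(-z)$, and $T_1(z)$ is its first positive zero. As $z\to-\infty$ this function tends to $\Ai(-E)$ in $C^1_{loc}$, so $T_1(z)\to\omega$. For other values of $c$ we use \eqref{scal}.
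\end{proof}

\noindent{\bf Example 1.} Take \eqref{ros}, $f(u)=\lambda(u-u^3)$ and $g=0$, so that $D_\pm=\lambda/4$. Put
$$W=\frac\lambda4(1-u^2)^2,\qquad\sigma=\int_{-1}^1\sqrt{W(2-W)}\,du\quad(\lambda\le4).$$
If $\lambda<4$, the law is $V=-\sigma H/m$, with $m=\int_{-1}^1\sqrt{W(2-W)}/(1-W)\,du$. If $\lambda=4$, then $z_\pm(H)=\pm\sigma H/2$, $K=\sqrt2$ and
$$V=-\frac12\Big(\frac\sigma{\omega_*}\Big)^{3/2}|H|^{1/2}H .$$
Here $\omega_*$ is defined by $T_1(-\omega_*)=\omega_*$. By Proposition \ref{airy}, it is the least positive root of $\Ai(-s)\Bi(s)=\Ai(s)\Bi(-s)$. Under these laws the lifetime of a ball of radius $R$ is proportional to $R^2$ for $\lambda<4$ and to $R^{5/2}$ for $\lambda=4$. For $\lambda>4$ the ball never disappears.

\

\noindent{\bf Example 2.} In Example 1 let $\lambda=4+\e\nu$ with $\nu>0$, that is, $f=4(u-u^3)$ and $g=\nu(u-u^3)$. Now
$$V=\sqrt2\;\Gamma\Big(-\frac{\sigma H}2-\frac\nu4,\ \frac{\sigma H}2-\frac\nu4\Big),$$
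which vanishes exactly when $|H|\le\nu/(2\sigma)$. The interface moves only where its curvature exceeds this value.

\

\noindent{\bf Example 3.} Take \eqref{ros} and any reaction with $D_-=1<D_+$. By Proposition \ref{airy},
$$V=\sqrt{\frac k2}\,\Big(\frac{(g_--\sigma_-H)_+}{\omega}\Big)^{3/2}.$$
When $g=0$ the favored phase advances only where the mean curvature of its boundary is negative.

\

\noindent{\bf Example 4.} The flux $a(s)=s(1+|s|^r)^{-1/r}$, $1<r<3$, verifies $(H_a)$ and $(H_\mu)$ with $\mu=r+1$. For $f=4P_\infty(u-u^3)$ and $g=0$ we obtain
$$V=-C|H|^{\alpha-1}H,\qquad\alpha=\frac{r+1}{2(r-1)} .$$
As $r$ varies, $\alpha$ takes every value in $(1,\infty)$.

\appendix

\section{Solutions near the saturation level}\label{A}

We first study \eqref{inner}, with $c>0$ and $q>1/2$. Its solutions are decreasing, and $Z=y^2+E$ verifies $Z'=2y-cZ^{-q}$. Thus $Z$ cannot reach zero as $y$ decreases, and every solution can be continued up to $y=-\infty$. It has a finite limit there because $2q>1$. Since the right hand side of \eqref{inner} is smooth and increasing in $E$, two solutions $E_1$, $E_2$ do not cross and
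\begin{equation}\label{contr}
|E_1(y)-E_2(y)|\quad\mbox{is nondecreasing in }y .
\end{equation}

\begin{lemma}\label{T}
For each $z\in\RR$, \eqref{inner} has a unique solution $E_z$ on $\RR$ with $E_z(+\infty)=z$. The map $T_c(z)=E_z(-\infty)$ is nondecreasing, it extends continuously to $[-\infty,\infty)$, and
\begin{equation}\label{scal}
T_c(z)=\rho\,T_1(z/\rho),\qquad\rho=c^{1/\alpha}.
\end{equation}
For each $z\in[-\infty,\infty)$, the map $c\mapsto T_c(z)$ is an increasing bijection from $(0,\infty)$ onto $(\max\{z,0\},\infty)$.
\end{lemma}

\begin{proof}
For large $R$, let $E^R$ be the solution with $E^R(R)=z$. If $R'>R$, then
$$0\le E^{R'}(R)-z\le c\int_R^\infty(y^2+z)^{-q}\,dy .$$
By \eqref{contr}, the same bounds hold for $E^{R'}-E^R$ on $(-\infty,R]$. So $E^R$ increases to a solution with limit $z$ at $+\infty$. Uniqueness follows from \eqref{contr}, and so does
$$0\le T_c(z')-T_c(z)\le z'-z,\qquad z<z' .$$
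The change $E(y)\to\rho E(y/\sqrt\rho)$ multiplies $c$ by $\rho^\alpha$, which proves \eqref{scal}.

We have $T_1(z)>z$. Since $E_z(0)>0$, we also have $T_1(z)>0$ and
$$T_1(z)\ge\int_{-\infty}^0(y^2+T_1(z))^{-q}\,dy=\kappa\,T_1(z)^{1/2-q}.$$
Therefore the limit $T_1(-\infty)$ is positive.

If $z\le0$, then $T_1(z/\rho)$ is nondecreasing in $\rho$ and lies between $T_1(-\infty)$ and $T_1(0)$. The last assertion then follows from \eqref{scal}. If $z>0$, we write $T_c(z)=z+\rho\,n(z/\rho)$, where $n(s)=T_1(s)-s$ is positive and nonincreasing. This expression is strictly increasing in $\rho$ and tends to $z$ as $\rho\to0$. It is unbounded because $T_c(z)\ge\rho\,T_1(0)$.
\end{proof}

\begin{lemma}\label{hug}
Let $\eta>0$ and $R\ge c\eta^{-q}$. If $z$ is sufficiently negative, then $0<R^2+E_z(R)<\eta$.
\end{lemma}

\begin{proof}
Let $Z=y^2+E_z$ and suppose $Z(R)\ge\eta$. For $y\ge R$ we have $Z'\ge2y-R\ge y$ as long as $Z\ge\eta$. Hence $Z\ge\eta+(y^2-R^2)/2$ on $[R,\infty)$, and
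$$z=E_z(R)-c\int_R^\infty Z^{-q}\,dy\ge-R^2-c\int_R^\infty\Big(\eta+\frac{y^2-R^2}2\Big)^{-q}dy .$$
The right hand side is finite and does not depend on $z$.
\end{proof}

We can now return to the first order equation of Section \ref{P}.

\begin{proposition}\label{asym}
Assume $(H_a)$, $(H_f)$, $(H_\mu)$, $D_*=P_\infty$ and $\gamma=\e^\alpha$. Fix $c>0$ and $H,\zeta\in\RR$, and let $p$ be any solution of \eqref{ode} on $[-1,1]$ with $p(1)=\e\zeta$. Then
$$\lim_{\e\to0}\frac{p(-1)}\e=z_-(H)-T_{c/K}\big(z_+(H)-\zeta\big).$$
\end{proposition}

\begin{proof}
From $\dot p\ge-f-C\e$ we get $p(-1)\le P_\infty-D_-+2C\e$, which is the result when $D_->P_\infty$. So we suppose $D_-=P_\infty$. Throughout the proof, \eqref{inner}, $E_z$ and $T$ are taken with the constant $c/K$.

By $(H_\mu)$, $P_\infty-P(s)\sim\beta q\,s^{-1/q}$ as $s\to\infty$. Therefore
\begin{equation}\label{tail}
S(P_\infty-\ell)\sim(\beta q/\ell)^q\ \mbox{ as }\ell\to0^+,\qquad S(P_\infty-\ell)\le C\ell^{-q}\ \mbox{ for all }\ell>0 .
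\end{equation}
Define $\ell(u)$ and $e(u)$ by $\ell=P_\infty-p=F+\e e$. Then $\ell>0$ and
\begin{equation}\label{eqe}
\dot e=-\e^{\alpha-1}cS(p)-HA(p)+g(u)\le C .
\end{equation}
Near $\theta$ we use the variables
$$u(y)=\theta+\sqrt{2\e/k}\;y,\qquad E^\e(y)=e(u(y)),\qquad Z^\e(y)=\ell(u(y))/\e .$$
Note that $Z^\e-E^\e=F(u(y))/\e\to y^2$ in $C^1_{loc}$. Below, $R$ is a large number that is fixed before letting $\e\to0$, and the constants in $O(R^{1-2q})$ do not depend on $R$ or $\e$.

{\it The outer intervals.} Since $e(\theta)>0$, \eqref{eqe} gives $e\ge-C$ on $I_-$. As $F(u)\ge\kappa(u-\theta)^2$, for large $R$ we have $\ell\ge\kappa(u-\theta)^2/2$ on $[-1,u(-R)]$. By \eqref{tail},
\begin{equation}\label{outer}
0\le\e^{\alpha-1}\int_{-1}^{u(-R)}S(p)\,du\le C\e^{q-1/2}(R\sqrt\e)^{1-2q}=CR^{1-2q}.
\end{equation}
If $D_+=P_\infty$, then $e(1)=-\zeta$ and $e\ge-C$ on $I_+$ too, so the same estimate holds on $[u(R),1]$. By \eqref{eqe}, $e$ is then bounded on that interval, and $p=D_+-F+O(\e)$ there. Integrating \eqref{eqe},
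\begin{equation}\label{right}
E^\e(R)=z_+(H)-\zeta+O(R^{1-2q})+o(1).
\end{equation}

{\it The value at $y=R$.} Fix $\eta>0$. We claim that for every large $R$ there is $z\in\RR$ with
\begin{equation}\label{entry}
\limsup_{\e\to0}|E^\e(R)-E_z(R)|\le\eta,\qquad|T(z)-T(z_+(H)-\zeta)|\le\eta .
\end{equation}
If $D_+=P_\infty$, this follows from \eqref{right} with $z=z_+(H)-\zeta$.

Suppose $D_+>P_\infty$. By \eqref{ode} and \eqref{tail}, there is $C_\eta$ such that $\dot\ell\ge f-C_\eta\sqrt\e$ wherever $\ell\ge\e\eta$. Take $\delta>0$ with $f(u)\ge k(u-\theta)/2$ on $[\theta,\theta+\delta]$. If $R$ is large, $f-C_\eta\sqrt\e$ is positive on $[u(R),\theta+\delta]$. Consequently, for small $\e$, its integral over $[u(R),u]$ is positive for every $u\in(u(R),1]$. So if $\ell(u(R))\ge\e\eta$, then $\ell\ge\e\eta$ up to $u=1$, and $\ell(1)\ge D_+-o(1)$. This is impossible, since $\ell(1)=P_\infty-\e\zeta$. Thus $0<Z^\e(R)<\eta$ for small $\e$, and by Lemma \ref{hug} every sufficiently negative $z$ verifies \eqref{entry}.

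{\it The inner interval.} By \eqref{eqe} and \eqref{tail}, as long as $y$ and $Z^\e$ stay bounded,
$$(E^\e)'=-\sqrt{2/k}\;c\,\e^qS(P_\infty-\e Z^\e)+O(\sqrt\e)=-\frac{c/K+o(1)}{(Z^\e)^q}+O(\sqrt\e).$$
In particular there is $\eta_R\in(0,1)$ such that $(Z^\e)'\le-1$ at the points of $[R,R+1]$ where $Z^\e\le\eta_R$. Since $Z^\e$ is positive, $Z^\e(R)\ge\eta_R$. Also $Z^\e(R)$ is bounded above, by \eqref{entry}. By continuous dependence, every sequence $\e\to0$ has a subsequence along which $E^\e$ converges uniformly on $[-R,R]$ to a solution of \eqref{inner}. Now \eqref{contr} and \eqref{entry} give
$$\limsup_{\e\to0}|E^\e(-R)-E_z(-R)|\le\eta .$$
Moreover $E_z(-R)=T(z)+O(R^{1-2q})$ uniformly in $z$, because $E_z>0$ for $y\le0$.

{\it Conclusion.} As $E^\e(-R)$ is bounded, \eqref{eqe} and \eqref{outer} show that $e$ is bounded on $[-1,u(-R)]$, so that $p=D_--F+O(\e)$ there. Integrating \eqref{eqe} once more,
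$$\frac{p(-1)}\e=-e(-1)=z_-(H)-E^\e(-R)+O(R^{1-2q})+o(1).$$
Therefore
$$\limsup_{\e\to0}\Big|\frac{p(-1)}\e-z_-(H)+T(z_+(H)-\zeta)\Big|\le2\eta+CR^{1-2q},$$
and it remains to let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
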